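\documentclass[12pt]{amsart}
\usepackage{amssymb}

\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OK}{\mathcal{O}_{K}}
\newcommand{\OL}{\mathcal{O}_{L}}
\newcommand{\OF}{\mathcal{O}_{F}}
\newcommand{\Frakm}{\mathfrak{M}}
\newcommand{\Frakq}{\mathfrak{Q}}
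\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}

\title[Finiteness theorems for Hilbert-Speiser fields]
{Reciprocity and finiteness theorems \\ for Hilbert-Speiser fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R33; Secondary 11R18, 11R37}
\keywords{normal integral basis, Hilbert-Speiser field, Leopoldt field}

\begin{document}

\begin{abstract}
We show that a normal integral basis in an abelian extension of number fields
forces a reciprocity law on the units of the base field. Starting from this law,
we prove that there is a finite set of number fields, all of degree at most $2$,
with the following property: every other number field has a tame $G$-extension
without a normal integral basis for every non-cyclic abelian group $G$ of exponent
greater than $2$. For elementary abelian $G$ we find the exceptions exactly.
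We also prove the conjecture of Ferri and Greither that $\Q$ is the only number
field whose tame abelian extensions all have weak normal integral bases.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $K$ be a number field and let $G$ be a finite abelian group. A Galois
extension $L/K$ with group $G$ (a \emph{$G$-extension}) is tame exactly when $\OL$
is locally free over $\OK[G]$, and it has a \emph{normal integral basis} (NIB) when
$\OL$ is free. One calls $K$ a \emph{Hilbert-Speiser field of type $G$} if all its
tame $G$-extensions have an NIB. The name recalls the classical theorem that $\Q$
has this property for every $G$. Two results in the opposite direction are the
following, in which $C_{n}$ is the cyclic group of order $n$.

\begin{theorem}[\cite{grrs}]\label{thm-grrs}
If $K \neq \Q$, then there are infinitely many primes $p$ such that $K$ is not
Hilbert-Speiser of type $C_{p}$.
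\end{theorem}

\begin{theorem}[\cite{gj-hs}]\label{thm-gj}
If $K$ is totally real and the prime $p \geq 7$ ramifies in $K$, then $K$ is not
Hilbert-Speiser of type $C_{p}$.
\end{theorem}

In both theorems the group depends on the field. For a fixed group, the known
results either restrict ramification, as in \cite{herreng}, or classify
Hilbert-Speiser fields within a special family: quadratic fields
\cite{carter, ich-imag, ist}, normal CM-fields \cite{ich-cm}, or real abelian
fields for a few primes $p$ \cite{ich-real, fg}. To our knowledge, there is no
group $G$ for which the Hilbert-Speiser fields of type $G$ have been listed, or
even shown to have bounded degree.

In Section \ref{reciprocity} we give a new obstruction to the existence of an NIB.
For $G=C_{p} \times C_{p}$ with $p$ odd, it says that if $L/K$ has an NIB, then
Artin's reciprocity law for a unit of $K$ breaks up into $p+1$ separate laws, one
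for each possible inertia group. Unlike the splitting theorems of Greither and
Johnston \cite{gj}, this needs no hypothesis on $K$.

Our main results are in Section \ref{non-cyclic}. We prove that if $G$ is
non-cyclic of exponent greater than $2$, then every Hilbert-Speiser field of type
$G$ has degree at most $2$ and lies in a finite set that does not depend on $G$
(Theorem \ref{main}). For $G=C_{p}^{m}$ with $p$ odd and $m \geq 2$ we obtain the
complete list (Theorem \ref{elementary}). In particular, a single group such as
$C_{2} \times C_{10}$ or $C_{11} \times C_{11}$ distinguishes $\Q$ from all other
number fields at once.

Let $\Frakm$ be the maximal order of $K[G]$. A tame $G$-extension $L/K$ has a
\emph{weak normal integral basis} (WNIB) if $\Frakm\OL$ is free over $\Frakm$.
Following Ferri and Greither \cite{fg}, we call $K$ a \emph{$G$-Leopoldt} field if
all its tame $G$-extensions have a WNIB. They conjecture in \cite[\S 1]{fg} that
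only $\Q$ is $G$-Leopoldt for every $G$, and point out that the proof of Theorem
\ref{thm-grrs} cannot show this. We prove their conjecture in Section \ref{weak}.
There we also show that for each $G$ of exponent greater than $2$, cyclic or not,
only finitely many totally real or CM fields are $G$-Leopoldt. This last result,
and no other, depends on a zero-free half-plane for Dedekind zeta functions, which
is supplied by the recent preprint \cite{liu}.

\section{Preliminaries}

Throughout, $K \subset \C$ is a number field with $r_{1}$ real and $r_{2}$ complex
places and class number $h_{K}$, and $G$ is a finite abelian group of exponent
$e>1$. We put $\zeta_{d}=\exp(2\pi\sqrt{-1}/d)$ and
$\Delta_{d}=\Gal(\Q(\zeta_{d})/\Q)$, with elements
$\sigma_{t}:\zeta_{d} \mapsto \zeta_{d}^{t}$. Let $V_{d}$ be the group of all
$a \in K^{\times}$ such that $a\OK$ is the $d$th power of a fractional ideal. For
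$d \mid e$, let
\[
E_{d}=K \otimes_{\Q} \Q(\zeta_{d}), \qquad A_{d}=\OK \otimes_{\Z} \Z[\zeta_{d}],
\qquad \hat{A}_{d}=\prod_{\ell \mid e} A_{d} \otimes \Z_{\ell}.
\]
The group $\Delta_{d}$ acts on the second factor, and we write
$\bar{\gamma}=\sigma_{-1}(\gamma)$. Congruences modulo divisors of a power of $e$
are taken in $\hat{A}_{d}$. The algebra $E_{d}$ is a product of fields permuted
transitively by $\Delta_{d}$, one of which is $K(\zeta_{d})$, and the order $A_{d}$
is maximal away from $d$.

A \emph{split prime} is a maximal ideal $\Frakq$ of $A_{e}$ above a prime $\frakq$
of $K$ with $\Nm\frakq \equiv 1 \bmod e$. For a unit $a$ of $K_{\frakq}$, define
$\ind_{\Frakq}(a) \in \Z/e\Z$ by
\[ a^{(\Nm\frakq-1)/e} \equiv \zeta_{e}^{\ind_{\Frakq}(a)} \bmod \Frakq. \]
Given a $G$-extension of $K$, let $\rec_{\frakq}:K_{\frakq}^{\times} \to G$ be the
local Artin map, in the normalization that uses arithmetic Frobenius elements.

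\begin{definition}
Let $\Frakq_{1},\ldots,\Frakq_{k}$ be split primes above distinct primes
$\frakq_{1},\ldots,\frakq_{k}$ of $K$, and let $g_{1},\ldots,g_{k} \in G$. A
$G$-extension of $K$ has \emph{ramification data} $(\Frakq_{i},g_{i})$ if it is
unramified at all other finite primes and
$\rec_{\frakq_{i}}(a)=g_{i}^{-\ind_{\Frakq_{i}}(a)}$ for all units $a$ of
$K_{\frakq_{i}}$. Such an extension is tame.
\end{definition}

\begin{lemma}\label{factor}
An NIB (resp.\ WNIB) passes from a tame abelian extension of $K$ to its
subextensions. If $K$ is Hilbert-Speiser of type $G \times G'$ (resp.\
$(G \times G')$-Leopoldt), then it is Hilbert-Speiser of type $G$ (resp.\
$G$-Leopoldt).
\end{lemma}

\begin{proof}
The first claim is \cite[Lemma 2.3]{gj}. For the second, compose a given tame
$G$-extension $L/K$ with a tame $G'$-extension of $\Q$ whose discriminant is prime
to that of $L$, and apply the first.
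\end{proof}

The next lemma is a variant of the existence theorem of Gras and Munnier \cite{gm}.

\begin{lemma}\label{existence}
Let $g_{1},\ldots,g_{k}$ be generators of $G$ with product $1$, and let $\Frakq_{1}$
be any split prime. Then there is a $G$-extension of $K$ with ramification data
$(\Frakq_{i},g_{i})$, where all the $\Frakq_{i}$ belong to the same factor of
$E_{e}$ and to the same ideal class of that factor.
\end{lemma}

\begin{proof}
Let $E$ be the factor to which $\Frakq_{1}$ belongs. Let $F$ be obtained from the
Hilbert class field of $E$ by adjoining $a^{1/d}$ for all $d \mid e$ and
$a \in V_{d}$. Then $F/E$ is finite and abelian, and split primes are unramified in
it. By Chebotarev's theorem we may choose $\Frakq_{2},\ldots,\Frakq_{k}$ with the
same Frobenius in $F/E$ as $\Frakq_{1}$.

Let $J$ be the id\`ele group of $K$ and $U$ the open subgroup of id\`eles that are
units at all finite primes. Define $\phi:U \to G$ by
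$\phi(u)=\prod_{i} g_{i}^{-\ind_{\Frakq_{i}}(u_{\frakq_{i}})}$. Write $G$ as a
product of cyclic groups and let $\phi':U \to C_{d}$ be a component of $\phi$.
Suppose that $u=ay^{d} \in U$ with $a \in K^{\times}$ and $y \in J$. Then
$a \in V_{d}$, and $\ind_{\Frakq_{i}}(u_{\frakq_{i}}) \bmod d$ is given by the
action of Frobenius on $a^{1/d}$. It is therefore independent of $i$, so
$\phi'(u)=1$. Since $C_{d}$ is an injective $\Z/d\Z$-module, $\phi'$ extends to
$J/K^{\times}J^{d}$. Hence $\phi$ extends to a continuous surjection
$J/K^{\times} \to G$, and class field theory gives the extension.
\end{proof}

Let $\widehat{G}$ be the group of complex characters of $G$. Define
$\langle \chi,g \rangle \in [0,1)$ by
$\chi(g)=\exp(2\pi\sqrt{-1}\langle \chi,g \rangle)$, and extend this linearly to
$\Z[\widehat{G}]$. If $x$ generates a normal basis of the $G$-extension $L/K$, its
resolvents are the units
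\[ (x \mid \chi)=\sum_{g \in G} g(x) \otimes \chi(g)^{-1}
\quad \textrm{of } L \otimes_{\Q} \Q(\zeta_{e}). \]
For $\alpha=\sum a_{\chi}\chi \in \Z[\widehat{G}]$ we put
$(x \mid \alpha)=\prod (x \mid \chi)^{a_{\chi}}$.

\begin{lemma}\label{factorization}
Suppose that $L/K$ has ramification data $(\Frakq_{i},g_{i})$ and that
$\Frakm\OL=\Frakm x$. Let $\alpha=\sum a_{\chi}\chi$ involve only characters of
order dividing $d$, and suppose that $\prod \chi^{a_{\chi}}=1$. Then
$(x \mid \alpha) \in E_{d}^{\times}$, and over the maximal order of $E_{d}$ it
generates the ideal
\[ \prod_{i} (\Frakq_{i} \cap A_{d})^{\theta(\alpha,g_{i})}, \quad \textrm{where }
\ \theta(\alpha,g)=\sum_{\sigma_{t} \in \Delta_{d}}
\langle \alpha,g^{t} \rangle \sigma_{t}^{-1} \in \Z[\Delta_{d}]. \]
\end{lemma}

\begin{proof}
We have $g(x \mid \chi)=\chi(g)(x \mid \chi)$, so $(x \mid \alpha)$ is fixed by $G$.
At each prime $\frakq$ of $K$, the element $x$ differs from a local NIB generator by
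a unit of $\Frakm_{\frakq}$. The standard local computation
\cite[Theorem 26 (i)]{frohlich} then shows that $(x \mid \chi)$ is a unit above every
unramified prime, and has valuation $\langle \chi,g_{i} \rangle$ above $\Frakq_{i}$
when $\frakq_{i}$ is given valuation $1$. The valuations at the conjugates of
$\Frakq_{i}$ follow from $\sigma_{t}(x \mid \chi)=(x \mid \chi^{t})$.
\end{proof}

For an NIB, the resolvents also satisfy congruences. Higher differences of this
kind are familiar from the work of Pappas \cite{pappas} on cubic structures.

\begin{lemma}\label{congruence}
Suppose that $x$ generates an NIB of $L/K$ and that no prime dividing $e$ ramifies
in $L/K$. Let $\alpha=\chi_{0}(\chi_{1}-1)\cdots(\chi_{k}-1)$, where $k \geq 2$ and
$\chi_{j}$ has order $d_{j}$ dividing $d$. Then
$(x \mid \alpha) \in \hat{A}_{d}^{\times}$ and
\[ (x \mid \alpha) \equiv 1 \bmod (1-\zeta_{d_{1}}) \cdots (1-\zeta_{d_{k}}). \]
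\end{lemma}

\begin{proof}
Let $B=\prod_{\ell \mid e} \OL \otimes \Z_{\ell}$. By the hypothesis on
ramification, $R=\sum g(x)g^{-1}$ is a unit of $B[G]$. For $s \in \{0,1\}^{k}$,
define $\iota_{s}:G \to G^{k+1}$ by $g \mapsto (g,g^{s_{1}},\ldots,g^{s_{k}})$, and put
\[ P=\prod_{s} \iota_{s}(R)^{(-1)^{k-s_{1}-\cdots-s_{k}}} \in B[G^{k+1}]^{\times}. \]
If we apply the augmentation in any one of the last $k$ copies of $G$, the factors
cancel in pairs. Since $B[G]=B \oplus I$, with $I$ the augmentation ideal, it follows
that $P-1 \in B[G] \otimes_{B} I^{\otimes k}$. The character
$(\chi_{0},\ldots,\chi_{k})$ of $G^{k+1}$ sends $P$ to $(x \mid \alpha)$. This proves
both claims in $B \otimes \Z[\zeta_{d}]$. As $k \geq 2$, the element
$(x \mid \alpha)$ is fixed by $G$, and we may take invariants.
\end{proof}

We shall also need a form of a lemma of Lenstra (see \cite[p.~159]{brink}).

\begin{lemma}\label{lenstra}
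If $K$ is totally real, $p$ is an odd prime and $\eps \in A_{p}^{\times}$, then
$\eps/\bar{\eps}$ is a power of $1 \otimes \zeta_{p}$.
\end{lemma}

\begin{proof}
Since $\eps/\bar{\eps} \equiv 1 \bmod (1-\zeta_{p})$, it is the image of some
$y=\sum y_{g}g \in \OK[C_{p}]$ of augmentation $1$. Then
$y \cdot \sum y_{g}g^{-1}=1$, so $\sum y_{g}^{2}=1$. The $y_{g}$ are totally real
integers, so only one of them is nonzero, and $y \in C_{p}$.
\end{proof}

\section{A reciprocity law}\label{reciprocity}

Let $p$ be a prime. Put $V_{p}^{+}=V_{p}$ if $p$ is odd, and let $V_{2}^{+}$ consist
of the totally positive elements of $V_{2}$. In the next two statements $G$ has
exponent $p$ and is written additively. For $\eps \in V_{p}^{+}$, each
$\rec_{\frakq}(\eps)$ lies in the inertia group of $\frakq$, and Artin reciprocity
says that $\sum_{\frakq} \rec_{\frakq}(\eps)=0$, the sum being over the finite primes.

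\begin{theorem}\label{law}
Let $L/K$ be an abelian extension whose Galois group $G$ has exponent $p$. If $L/K$
has an NIB, then for every $\eps \in V_{p}^{+}$ we have
\[ \sum_{\frakq} \rec_{\frakq}(\eps)^{\otimes p}=0 \quad \textrm{in } G^{\otimes p}. \]
\end{theorem}

\begin{proof}
(1) Let $\lambda_{1},\ldots,\lambda_{p}:G \to \F_{p}$ be nonzero linear forms. It
suffices to prove that $\lambda_{1} \otimes \cdots \otimes \lambda_{p}$ kills the
sum. Put $\chi_{j}=\zeta_{p}^{\lambda_{j}}$ and $\alpha=\prod_{j}(\chi_{j}-1)$. We
claim that
\begin{equation}\label{eq-sawtooth}
\langle \alpha,g \rangle \equiv -\lambda_{1}(g) \cdots \lambda_{p}(g) \bmod p
\quad \textrm{for all } g \in G.
\end{equation}
Let $\Lambda:\Z[X]/(X^{p}-1) \to \Q$ be the linear map with $\Lambda(X^{a})=a/p$ for
$0 \leq a<p$. Checking on monomials, we see that $p\Lambda((X-1)f) \equiv f(1) \bmod p$
for all $f$. Expanding $(1+(X-1))^{p}=1$ gives $(X-1)^{p}=-p(X-1)w$ with $w(1)=1$.
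Finally, $\prod_{j}(X^{\lambda_{j}(g)}-1)=(X-1)^{p}f$ with
$f(1) \equiv \prod_{j}\lambda_{j}(g)$. Hence
$\langle \alpha,g \rangle=-p\Lambda((X-1)wf) \equiv -f(1)$, as claimed.

(2) Being tame, $L/K$ has ramification data $(\Frakq_{i},g_{i})$, and we may take the
$\Frakq_{i}$ to be primes of $E=K(\zeta_{p})$. Let $x$ generate an NIB and let $\gamma$
be the image of $(x \mid \alpha)$ in $E$. We compute the $p$th power Hilbert symbols
$(\gamma,\eps)_{v}$ of $E$. At each finite place, $\eps$ is a unit times a $p$th
power, so we may treat it as a unit.

By Lemma \ref{congruence} we have $\gamma \equiv 1 \bmod (1-\zeta_{p})^{p}$. Thus
$E(\gamma^{1/p})/E$ is unramified above $p$, and the symbols there are trivial. Real
places occur only for $p=2$, and then $\eps$ is positive. By Lemma
\ref{factorization}, only the places $\sigma_{t}^{-1}\Frakq_{i}$ with
$\sigma_{t} \in \Gal(E/K)$ remain. By \eqref{eq-sawtooth}, the valuation of $\gamma$
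at such a place is congruent to $-t^{p}\prod_{j}\lambda_{j}(g_{i})$ modulo $p$, while
the index of $\eps$ is $t^{-1}\ind_{\Frakq_{i}}(\eps)$. The product of these two
numbers does not depend on $t$. Hilbert reciprocity therefore gives
\[ [E:K]\sum_{i} \ind_{\Frakq_{i}}(\eps) \prod_{j}\lambda_{j}(g_{i})=0
\quad \textrm{in } \F_{p}. \]
Now $[E:K]$ is prime to $p$, and
$\rec_{\frakq_{i}}(\eps)^{\otimes p}=-\ind_{\Frakq_{i}}(\eps)\,g_{i}^{\otimes p}$
by Fermat's little theorem. The result follows.
\end{proof}

\begin{corollary}\label{split-law}
Suppose that $L/K$ has group $G=C_{p} \times C_{p}$ and has an NIB. Let $C \subset G$
have order $p$ and let $\eps \in V_{p}^{+}$. Then the sum of $\rec_{\frakq}(\eps)$
over the primes $\frakq$ with inertia group $C$ is zero.
\end{corollary}

\begin{proof}
Choose linear forms $\lambda_{1},\ldots,\lambda_{p}$ whose kernels are the other $p$
subgroups of order $p$. The function $\prod_{j}\lambda_{j}$ vanishes on those
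subgroups and restricts to an isomorphism $C \to \F_{p}$.
\end{proof}

\begin{corollary}\label{units-powers}
Let $G=\langle b \rangle \times \langle c \rangle$ be a non-cyclic $p$-group. If $K$
is Hilbert-Speiser of type $G$, then every $\eps \in V_{p}^{+}$ is a $p$th power in
$K(\zeta_{e})$.
\end{corollary}

\begin{proof}
Otherwise there is a split prime $\Frakq_{1}$ with
$\ind_{\Frakq_{1}}(\eps) \not\equiv 0 \bmod p$. Apply Lemma \ref{existence} with
\begin{equation}\label{eq-triple}
g_{1}=bc, \qquad g_{2}=b^{-1}, \qquad g_{3}=c^{-1}.
\end{equation}
The subextension with group $G/G^{p}$ has an NIB by Lemma \ref{factor}. Its three
ramified primes have distinct inertia groups, and $\rec_{\frakq_{1}}(\eps)$ is
nontrivial. This contradicts Corollary \ref{split-law}.
\end{proof}

\begin{remark}
The closest earlier results known to us relate NIBs of Kummer extensions to ray class
groups; see \cite{ik} and \cite{ich-ray}. In particular, these papers show the role
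of the ray class group modulo $4$ for extensions of exponent $2$.
\end{remark}

\section{Hilbert-Speiser fields of non-cyclic type}\label{non-cyclic}

We treat three families of groups in turn. In each case we choose $\alpha$ so that
$\theta(\alpha,g_{i})=0$ for $i>1$, which isolates the arbitrary prime $\Frakq_{1}$ of
Lemma \ref{existence}. The letter $x$ always denotes an NIB generator of the extension
given by that lemma. We use without comment that a Galois extension $F/K$ is contained
in $K(\zeta_{e})$ if almost all primes of degree one that split completely in
$K(\zeta_{e})$ do so in $F$.

\begin{prop}\label{odd}
Let $p$ be an odd prime and let $G=\langle b \rangle \times \langle c \rangle$ be a
non-cyclic $p$-group. If $K \neq \Q$ is Hilbert-Speiser of type $G$, then
$K=\Q(\sqrt{-d})$, where $(p,d)$ is one of
\[ (3,1),\ (3,2),\ (3,3),\ (3,11),\ (5,1),\ (5,3),\ (7,3). \]
The pair $(3,3)$ does not occur if $e=3$.
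\end{prop}

\begin{proof}
(1) Consider the kernel of
$K^{\times}/K^{\times p} \to K(\zeta_{e})^{\times}/K(\zeta_{e})^{\times p}$. If
$\zeta_{p} \notin K$, it is trivial, because an extension $K(a^{1/p})/K$ of degree $p$
is then not Galois. If $\zeta_{p} \in K$, it has order at most $p$, because
$K(\zeta_{e})/K$ is cyclic. By Corollary \ref{units-powers} the kernel contains
$\OK^{\times}/\OK^{\times p}$. In both cases the unit rank must be $0$, so $K$ is
imaginary quadratic. Taking $\eps=\zeta_{3}$ proves the last assertion.

(2) Let $\rho$ be the nontrivial automorphism of $K$. Let $\frakq \neq \frakq^{\rho}$
be a prime with $\Nm\frakq \equiv 1 \bmod e$, and apply Lemma \ref{existence} with
\eqref{eq-triple} and $\Frakq_{1} \mid \frakq$. Define $\chi$ and $\psi$ by
$\chi(b)=\psi(c)=\zeta_{p}$ and $\chi(c)=\psi(b)=1$. For a character $\varphi$ of order
$p$, put $\alpha_{\varphi}=\varphi^{-1}(\varphi-1)^{2}$. Then
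$\langle \alpha_{\varphi},g \rangle$ is $0$ if $\varphi(g)=1$, and is $1$ otherwise. Now
$\chi\psi$ is nontrivial on $g_{1},g_{2},g_{3}$, whereas $\chi\psi^{-1}$ is nontrivial
on $g_{2},g_{3}$ only. Put $\pi=1-\zeta_{p}$. By Lemmas \ref{factorization} and
\ref{congruence},
\[ \gamma=(x \mid \alpha_{\chi\psi})/(x \mid \alpha_{\chi\psi^{-1}}) \]
generates $\frakq A_{p}$ and is congruent to $1$ modulo $\pi^{2}$. It is fixed by
$\sigma_{-1}$, so it lies in $\OK \otimes S$, where $S=\Z[\zeta_{p}+\zeta_{p}^{-1}]$.

(3) The ring $\OK \otimes S$ is an order in a CM-field with complex conjugation $\rho$.
For $\sigma \in \Delta_{p}$, the element $\gamma^{\sigma-1}$ is a unit, so
$\gamma^{(\sigma-1)(1-\rho)}$ is a root of unity. This root of unity is congruent to
$1$ modulo $\pi^{2}$ and hence equals $1$. Thus $\gamma^{1-\rho} \in K$.

Write $\OK=\Z \oplus \Z\tau$. By Hilbert's Theorem 90, $\gamma^{1-\rho}=u^{1-\rho}$
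for some $u=u_{0}+u_{1}\tau$ with $u_{0},u_{1}$ coprime integers. Then $y=\gamma/u$ is
fixed by $\rho$ and $yu_{0},yu_{1} \in S$, so $y \in S$. Since $y$ divides the coprime
elements $\gamma$ and $\gamma^{\rho}$, it is a unit. Hence $\frakq=u\OK$. Moreover
$\pi^{2} \mid yu_{1}$, so $u \in \Z+p\OK$.

(4) It follows that the ring class field of $K$ of conductor $p$ lies in
$K(\zeta_{e})$. That class field is generalized dihedral over $\Q$, whereas
$K(\zeta_{e})$ is abelian over $\Q$ and cyclic over $K$. So its degree over $K$ is at
most $2$. With $D$ the discriminant of $K$, this says that
\[ h_{K}\Bigl(p-\Bigl(\frac{D}{p}\Bigr)\Bigr) \leq |\OK^{\times}|. \]
For $D=-4$ we get $p \leq 5$, and for $D=-3$ we get $p \leq 7$. Otherwise $h_{K}=1$ and
$p=3$ splits in $K$. Then $3$ is a norm from $\OK$, which forces $D=-8$ or $-11$.
\end{proof}

\begin{prop}\label{two}
Let $G=\langle b \rangle \times \langle c \rangle$ be a non-cyclic $2$-group in which
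$b$ has order at least $4$. If $K \neq \Q$ is Hilbert-Speiser of type $G$, then $K$ is
quadratic and $K(\zeta_{4})$ has class number at most $2$.
\end{prop}

\begin{proof}
(1) Apply Lemma \ref{existence} with \eqref{eq-triple} and any $\Frakq_{1}$. Let
$\chi(b)=\zeta_{4}^{-1}$, $\psi(c)=-1$ and $\chi(c)=\psi(b)=1$, and put
$\alpha=(\chi-1)(\psi-1)$. Then $\langle \alpha,g \rangle=0$ for $g$ in
$\langle b \rangle$ or $\langle c \rangle$, while
\[ \langle \alpha,g_{1} \rangle=\tfrac14-\tfrac34-\tfrac12=-1, \qquad
\langle \alpha,g_{1}^{-1} \rangle=\tfrac34-\tfrac14-\tfrac12=0. \]
So $\gamma=(x \mid \alpha)^{-1}$ generates $\Frakq_{1} \cap A_{4}$, and
$\gamma \equiv 1 \bmod 2$. Traces from $A_{4}$ to $\OK$ are even, so the generator
$\gamma\bar{\gamma}$ of $\frakq_{1}$ is congruent to $1$ modulo $4$. Being a sum of two
squares, it is totally positive. We conclude:
\begin{enumerate}
\renewcommand{\labelenumi}{(\Alph{enumi})}
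\item the Hilbert class field of $K(\zeta_{4})$ lies in $K(\zeta_{e})$; and
\item the narrow ray class field of $K$ modulo $4$ lies in $K(\zeta_{e})$.
\end{enumerate}
Since $\Q(\zeta_{e})/\Q(\zeta_{4})$ is totally ramified above $2$, (A) gives the bound
on the class number when $K$ is quadratic. Suppose from now on that $[K:\Q]>2$.

(2) The field in (B) contains $\sqrt{a}$ for all $a \in V_{2}$. The dimension of
$V_{2}/K^{\times 2}$ is $r_{1}+r_{2}$ plus the $2$-rank of the class group, and
$H=\Gal(K(\zeta_{e})/K)$ is a $2$-group of rank at most $2$. Hence $r_{1}+r_{2}=2$,
$h_{K}=1$, the group $H$ has rank $2$, and
$V_{2}=K^{\times} \cap K(\zeta_{e})^{\times 2}$. In particular $e \geq 8$ and
$\sigma_{-1} \in H$, so $2 \in V_{2}$ and $\zeta_{4} \notin K$. Thus all ramification
indices above $2$ are even, and $K$ is a totally complex quartic field.

(3) Let $\OO=\OK \otimes \Z_{2}$ and let $T$ be the Sylow $2$-subgroup of
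$(\OO/4)^{\times}$. Let $\eps$ be a fundamental unit of $K$, and let $n_{1}$ be the
order of its image in $T$. Elements of $\OO^{\times}$ of norm $1$ act trivially on
$K(\zeta_{e})$ under the Artin map. So by (B), the order of the ray class group modulo
$4$ is at most $n_{2}=[\Nm(\OO^{\times}):\Nm(1+4\OO)]$. Therefore
\begin{equation}\label{eq-count}
|T| \leq 2n_{1}n_{2}.
\end{equation}
Note that $\Nm(1+4\OO)=1+4\tr(\OO)$, as one sees by taking logarithms.

If all ramification indices above $2$ equal $2$, then $|T|=64$ and $n_{1} \leq 4$.
Also $2 \in \tr(\OO)$, so $n_{2} \leq 4$. This contradicts \eqref{eq-count}.

(4) Hence $2$ is totally ramified. Now $|T|=128$, $n_{1} \leq 8$ and $n_{2} \leq 8$,
so \eqref{eq-count} forces $n_{1}=8$, $\Nm(\OO^{\times})=\Z_{2}^{\times}$ and
$\tr(\OO)=4\Z_{2}$. The second equality shows that neither $2$ nor $-2$ is a square in
$K$. Thus $-1$ and $2$ generate $V_{2}/K^{\times 2}$, and $\eps=\pm 2y^{2}$ with
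$y \in K$.

Let $\varpi$ be a uniformizer of $\OO$, with Eisenstein polynomial
$f=X^{4}+a_{3}X^{3}+\cdots+a_{0}$. The third equality shows that $4$ divides the
different $f'(\varpi)\OO$. As $f'(\varpi) \equiv a_{1} \bmod 2\varpi$, we get
$4 \mid a_{1}$, and so $\varpi^{4} \equiv 2 \bmod 2\varpi^{2}$. It follows that
\[ \eps=\pm(2/\varpi^{4})(\varpi^{2}y)^{2} \equiv 1 \bmod \varpi^{2}. \]
But then $\eps^{4} \equiv 1 \bmod 4$, contradicting $n_{1}=8$.
\end{proof}

\begin{prop}\label{mixed}
Let $G=C_{2} \times C_{2} \times C_{p^{a}}$ with $p$ an odd prime and $a \geq 1$. If
$K \neq \Q$ is Hilbert-Speiser of type $G$, then $p=3$, $K$ is real quadratic and
$K(\zeta_{3})$ has class number at most $2$.
\end{prop}

\begin{proof}
(1) By Lemma \ref{factor}, $K$ is Hilbert-Speiser of types $C_{2}$ and
$C_{2} \times C_{2}$. The first property implies $h_{K}=1$ (see \cite[\S 2]{fg}). By the
second and Corollary \ref{units-powers}, totally positive units are squares. So
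$r_{1}+r_{2} \leq r_{1}$: the field $K$ is totally real and has units of all signatures.

(2) Let $b_{1},b_{2},c$ generate the three factors of $G$. Let $\psi_{1},\psi_{2},\chi$
be characters of the respective factors, with $\psi_{j}(b_{j})=-1$ and
$\chi(c)=\zeta_{p}$. Apply Lemma \ref{existence} with $g_{1}=b_{1}b_{2}c$,
$g_{2}=b_{1}$ and $g_{3}=b_{2}c^{-1}$, and put $\alpha=\chi(\psi_{1}-1)(\psi_{2}-1)$.
We identify $A_{2p}$ with $A_{p}$ and write $\Delta=\Delta_{p}$. Then
$\theta(\alpha,g_{2})=\theta(\alpha,g_{3})=0$, and $\theta(\alpha,g_{1})$ is
\[ \eta=\sum_{t=1}^{p-1} s_{t}\sigma_{t}^{-1}, \qquad
s_{t}=\begin{cases} -1 & \textrm{if } t<p/2, \\ \phantom{-}1 & \textrm{if } t>p/2. \end{cases} \]
So for every split prime $\Frakq$, the ideal $(\Frakq \cap A_{p})^{\eta}$ has a
generator in $\hat{A}_{p}^{\times}$ that is congruent to $1$ modulo $4$.

Let $u \in (A_{p}/4)^{\times}$. By Dirichlet's theorem for ray classes, there is
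$v \in E_{p}$ with $v \equiv u \bmod 4$ and $v \equiv 1 \bmod p^{a}$ that generates a
prime of degree one in each factor of $E_{p}$. These primes have norm congruent to $1$
modulo $e$, so they lie below split primes. Hence $v^{\eta}=\eps\gamma$ with
$\eps \in A_{p}^{\times}$ and $\gamma \equiv 1 \bmod 4$. Since
$(1-\sigma_{-1})\eta=2\eta$, Lemma \ref{lenstra} gives
\begin{equation}\label{eq-roots}
u^{2\eta} \in \langle \zeta_{p} \rangle \quad \textrm{for all } u \in (A_{p}/4)^{\times}.
\end{equation}
Note that $\langle \zeta_{p} \rangle$ injects into $(A_{p}/\frakp)^{\times}$ for every
prime $\frakp$ of $K$ above $2$.

(3) Suppose that such a $\frakp$ is ramified over $\Q$, with uniformizer $\varpi$. Take
$u$ to be $1+\varpi\zeta_{p}$ at $\frakp$. Then $u^{\eta} \equiv 1+\varpi \bmod \varpi^{2}$,
so $u^{2\eta} \equiv 1+\varpi^{2} \bmod \varpi^{3}$. This contradicts \eqref{eq-roots}.
Thus $2$ is unramified in $K$. The group $(A_{p}/2)^{\times}$ then has odd order, so
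$\eta$ maps it into $\langle \zeta_{p} \rangle$.

(4) Let $\frakp \mid 2$ have norm $Q$. The ring $A_{p}/\frakp$ is a product of finite
fields permuted transitively by $\Delta$. The stabilizer of each is generated by
$\sigma_{Q}$, which acts as the $Q$th power. Therefore
\[ (A_{p}/\frakp)^{\times} \cong \Z[\Delta]/(Q-\sigma_{Q}). \]
Put $y=(Q-\sigma_{Q})^{-1}\eta=\sum y_{t}\sigma_{t}^{-1} \in \Q[\Delta]$. Then
$Qy_{t}-y_{Qt}=s_{t}$, and so $\max |y_{t}| \leq 1/(Q-1)$. We have $y \notin \Z[\Delta]$:
for $Q>2$ this follows from the bound, and for $Q=2$ one checks that $y_{t}=2t/p-1$.
Hence $\eta$ does not kill $(A_{p}/\frakp)^{\times}$. If $K$ had a second prime above $2$,
then elements $u$ that are trivial at that prime would contradict step (3). So $Q=2^{n}$,
where $n=[K:\Q] \geq 2$.

Since $p$ and $\sigma_{t}-t$ kill $\zeta_{p}$, both $py$ and $(\sigma_{t}-t)y$ lie in
$\Z[\Delta]$. Thus $y_{t} \equiv ty_{1} \bmod \Z$, and $y_{1}$ has denominator exactly
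$p$. Some $y_{t}$ is therefore congruent to $(p-1)/2p$ modulo $\Z$, and we obtain
\[ \frac{p-1}{2p} \leq \frac{1}{2^{n}-1}. \]
This forces $n=2$ and $p=3$.

(5) Now $\eta=\sigma_{-1}-1$. The extension $K(\zeta_{e})/K(\zeta_{3})$ is totally
ramified above $3$, so every ideal class of $K(\zeta_{3})$ contains a prime lying below a
split prime. By step (2), every class is therefore ambiguous over $K$. At most four places
ramify in $K(\zeta_{3})/K$, and by step (1) the norms have index at least $4$ in
$\OK^{\times}$. The ambiguous class number formula bounds the class number by
$2^{3}/4=2$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a non-cyclic finite abelian group of exponent greater than $2$, and let $K$ be
a Hilbert-Speiser field of type $G$. Then $[K:\Q] \leq 2$, and at least one of
$K(\zeta_{3})$ and $K(\zeta_{4})$ has class number at most $2$. In particular, $K$ belongs
to a finite set of fields that does not depend on $G$.
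\end{theorem}

\begin{proof}
If the odd part of $G$ is non-cyclic, then $G$ has a direct factor as in Proposition
\ref{odd}. Otherwise the Sylow $2$-subgroup is non-cyclic. If it is not elementary, then
$G$ has a direct factor as in Proposition \ref{two}; if it is, then $G$ has one as in
Proposition \ref{mixed}. The first assertion now follows from Lemma \ref{factor}, since
$\Q(\sqrt{-d},\zeta_{3})$ has class number $1$ for $d=1,2,3,11$.

If $K \neq \Q$, it follows that $K$ lies in $k(\zeta_{3})$ or $k(\zeta_{4})$ for an
imaginary quadratic field $k$ with $h_{k} \leq 4$. There are finitely many such $k$, and
they are all known \cite{watkins}.
\end{proof}

Propositions \ref{odd} and \ref{mixed}, with Lemma \ref{factor}, also give a uniform
converse to the Hilbert-Speiser Theorem.

\begin{corollary}\label{only-Q}
Suppose that $G$ has a non-cyclic Sylow $p$-subgroup for some prime $p \geq 11$, or a
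direct factor $C_{2} \times C_{2p}$ for some prime $p \geq 5$. Then $\Q$ is the only
Hilbert-Speiser field of type $G$.
\end{corollary}

Quadratic exceptions do occur. To show this, we recall the theorem of McCulloh
\cite{mcculloh}. Let $G$ be the additive group of $\F_{q}$, where $q=p^{m}$. Then
$C=\F_{q}^{\times}$ acts on $G$, and hence on the locally free class group
$\Cl(\OK[G])$. Let $[\tr\,\delta] \in \{0,\ldots,p-1\}$ represent the trace of $\delta$
to $\F_{p}$, and put
\[ \Theta=\frac{1}{p}\sum_{\delta \in C} [\tr\,\delta]\,\delta^{-1}, \qquad
\mathcal{J}=\Z[C]\Theta \cap \Z[C]. \]
The theorem states that the classes of the rings of integers of tame $G$-extensions
form the subgroup $\Cl^{0}(\OK[G])^{\mathcal{J}}$, where $\Cl^{0}(\OK[G])$ is the kernel
of the augmentation map to $\Cl(\OK)$.

\begin{theorem}\label{elementary}
Let $p$ be an odd prime and let $m \geq 2$. The Hilbert-Speiser fields of type $C_{p}^{m}$
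are precisely $\Q$ and the following:
\begin{enumerate}
\item $\Q(\sqrt{-1})$, $\Q(\sqrt{-2})$ and $\Q(\sqrt{-11})$ if $p=3$;
\item $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$ if $p=5$;
\item $\Q(\sqrt{-3})$ if $p=7$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) No other field occurs, by Lemma \ref{factor} and Proposition \ref{odd}. Let $K$ be
one of the listed quadratic fields. We must show that $\mathcal{J}$ kills $\Cl(\OK[G])$.
In all six cases $p$ is unramified in $K$, so $A_{p}$ is the ring of integers of
$K(\zeta_{p})$. Both $K$ and $K(\zeta_{p})$ have class number $1$.

Identify $y \in C$ with the character $g \mapsto \zeta_{p}^{\tr(yg)}$. For a
$\Delta_{p}$-module $B$, let $\Map(B)$ be the group of functions $f:C \to B$ with
$f(ty)=\sigma_{t}f(y)$ for $t \in \F_{p}^{\times}$. The group $C$ acts on it by
$(\delta f)(y)=f(\delta y)$. Then $\Frakm=\OK \times \Map(A_{p})$, and the id\`elic
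description of the class group gives
\[ \Cl(\OK[G]) \cong \Map(\hat{A}_{p}^{\times})\big/\Map(A_{p}^{\times})\,(1+I), \]
where $I$ is the augmentation ideal of $(\OK \otimes \Z_{p})[G]$.

(2) Put $\pi=1-\zeta_{p}$. The prime-to-$p$ part of the class group is $\Map(B)$, where
$B$ is the cokernel of $A_{p}^{\times} \to (A_{p}/\pi)^{\times}=(\OK/p)^{\times}$.
Cyclotomic units and $\OK^{\times}$ give the subgroup $\F_{p}^{\times}\OK^{\times}$,
which has index $2$ in each case. In cases (a) and (c), the respective units
\[ 1-\zeta_{4}\zeta_{3}, \qquad \sqrt{-2}+\sqrt{-3}, \qquad \sqrt{-11}+2\sqrt{-3},
\qquad 1-\zeta_{3}\zeta_{7} \]
reduce to elements outside this subgroup, so $B$ is trivial. In case (b),
$\F_{5}^{\times}$ acts trivially on $\Map(B)$, so $5\Theta$ acts as a multiple of
$1+2+3+4=10$. In all cases $\mathcal{J}$ kills $\Map(B)$.

(3) Let $W$ be the ring of Witt vectors of $\F_{q}$ and $\omega:C \to W^{\times}$ the
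Teichm\"uller character. For $1 \leq k \leq q-1$, let $X_{k}$ be the
$\omega^{k}$-eigenspace of $\Cl(\OK[G]) \otimes W$. Write the sum of the $p$-adic digits
of $k$ as $s=i+(p-1)\nu$ with $1 \leq i \leq p-1$. We claim that $X_{k}$ is killed by
$p^{\nu}$, and by $p^{\max(\nu-1,0)}$ if $i=1$.

Let $U_{j}=1+\pi^{j}\hat{A}_{p}$, and filter $X_{k}$ by the images of the groups
$\Map(U_{j})$ for $j \geq 1$. The group $\Map(U_{j}/U_{j+1})$ consists of the functions
$C \to \OK/p$ that are homogeneous of degree $j$ over $\F_{p}$. After tensoring with $W$,
its $\omega^{k}$-eigenspace is zero unless $j \equiv i \bmod (p-1)$, and then consists of
the multiples of the function $y^{k}$.

The elements $1+a(g_{1}-1)\cdots(g_{j}-1)$ of $1+I$ give the functions
$\pm a\,\tr(yg_{1})\cdots\tr(yg_{j})$. Over $\F_{q}$, these span all forms of degree $j$
in $y,y^{p},\ldots,y^{p^{m-1}}$. The function $y^{k}$ is a monomial of degree $s$ in these
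variables. Each variable is the $p$th power of another, so $y^{k}$ is also a monomial of
each of the degrees $s+(p-1),s+2(p-1),\ldots$. Hence the graded pieces of $X_{k}$ with
$j \geq s$ vanish. At most $\nu$ pieces remain, and each is killed by $p$.

Now let $i=1$. The piece with $j=1$ also vanishes, provided that the $\omega$-eigenspace
of the $p$-part of the ray class group of $K(\zeta_{p})$ modulo $\pi^{p}$ is trivial. If
it were not, Kummer theory would give $\eps \in K^{\times} \setminus K^{\times p}$ such that
$K(\zeta_{p},\eps^{1/p})/K(\zeta_{p})$ has conductor dividing $\pi^{p}$. This bound on the
conductor forces $\eps \in V_{p}$. But $V_{p}=K^{\times p}$, since $h_{K}=1$ and
$p \nmid |\OK^{\times}|$. This proves the claim.

(4) The element $\Theta$ has the eigenvalue
\[ \omega^{k}(\Theta)=\Bigl(\frac{1}{p}\sum_{a=1}^{p-1} a\,\omega(a)^{-i}\Bigr) \cdot S_{k},
\qquad S_{k}=\sum_{\tr\,\delta=1} \omega(\delta)^{-k}. \]
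The first factor is $p$-integral if $i \neq 1$, and has valuation $-1$ if $i=1$. For
$k<q-1$, the Gauss sum $\sum_{\delta} \omega(\delta)^{-k}\zeta_{p}^{\tr\,\delta}$ has
valuation $s/(p-1)$ by Stickelberger's theorem \cite[\S 6.2]{wash}. If $i<p-1$, this sum
is $S_{k}$ times the Gauss sum of $\omega^{-i}$ over $\F_{p}$, which has valuation
$i/(p-1)$. If $i=p-1$, it is $-pS_{k}$. Finally, $S_{q-1}=p^{m-1}$. So $S_{k}$ has
valuation $\nu$ in every case. Elements of $\mathcal{J}$ act on $X_{k}$ through
$W \cap W\omega^{k}(\Theta)$, and by step (3) they kill $X_{k}$.
\end{proof}

\begin{remark}
The same imaginary quadratic fields appear in the study of type $C_{p}$ in
\cite{carter, ist}. The bound on the degree in Theorem \ref{main} fails for cyclic $G$:
the cubic field $\Q(\zeta_{7}+\zeta_{7}^{-1})$ is Hilbert-Speiser of type $C_{11}$
\cite{ich-real, fg}. Outside Corollary \ref{only-Q} and Theorem \ref{elementary}, we have
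not decided which of the finitely many candidates in Theorem \ref{main} occur for a given
$G$.
\end{remark}

\section{Non-existence of weak normal integral bases}\label{weak}

Lemma \ref{congruence} is not available for a WNIB, so we work with ideal classes
instead. The next lemma is a weak form of the Stickelberger relations of McCulloh's
theory; compare \cite[\S 1]{fg}.

\begin{lemma}\label{annihilate}
Let $K$ be $G$-Leopoldt. Put $\vartheta=\sum t\sigma_{t}^{-1}$, summed over $0<t<e$ with
$\sigma_{t} \in \Gal(K(\zeta_{e})/K)$. Then $e\vartheta$ kills the ideal class group of
$K(\zeta_{e})$.
\end{lemma}

\begin{proof}
By Lemma \ref{factor} we may assume that $G=\langle g \rangle$ is cyclic. Choose a split
prime $\Frakq_{1}$ of $K(\zeta_{e})$ in a given class, and apply Lemma \ref{existence} with
$g_{1}=\cdots=g_{e}=g$. If $x$ generates a WNIB and $\chi(g)=\zeta_{e}$, then by Lemma
\ref{factorization} the image of $(x \mid \chi)^{e}$ in $K(\zeta_{e})$ generates
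$(\Frakq_{1}\cdots\Frakq_{e})^{\vartheta}$.
\end{proof}

We now prove the conjecture of Ferri and Greither. As in \cite[\S 4]{gj}, the idea is to
let ramified primes produce more classes than the units can remove.

\begin{theorem}\label{leopoldt}
Every number field $K \neq \Q$ has a tame cyclic extension of odd squarefree degree that
has no WNIB.
\end{theorem}

\begin{proof}
(1) Let $\tilde{K}$ be the normal closure of $K/\Q$ and let $\phi \in \Gal(\tilde{K}/\Q)$
have prime order $f$. Choose an odd prime $\ell \equiv 1 \bmod f$ that is unramified in
$K$, and an integer $b$ of order $f$ modulo $\ell$. Put $F=K(\zeta_{\ell})$, $r=[F:\Q]$ and
\[ \beta=(1-\sigma_{b}^{-1})^{r}\sum_{t=1}^{\ell-1}(2t-\ell)\sigma_{t}^{-1}
\in \Z[\Delta_{\ell}]. \]
A faithful character of $\Delta_{\ell}$ is odd, so its generalized Bernoulli number is
nonzero, and it does not vanish on $\beta$. Hence $\beta \neq 0$. Choose a prime
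$p \nmid 2\ell$, unramified in $K$, with $\beta \not\equiv 0 \bmod p$.

The Galois group of $\tilde{K}(\zeta_{\ell},\zeta_{p})/\Q$ is
$\Gal(\tilde{K}/\Q) \times \Delta_{\ell} \times \Delta_{p}$. Choose distinct primes
$q_{1},\ldots,q_{r}$, unramified in this field, with Frobenius $(\phi,\sigma_{b},1)$. Since
$\phi$ has an orbit of length $f$ on the embeddings of $K$, there is a prime $\frakq_{i}$ of
$K$ of norm $q_{i}^{f}$. This prime splits completely in $F$. Put $M=q_{1}\cdots q_{r}$ and
\[ Y=(\OF/M)^{\times} \otimes \F_{p}. \]
Each $(\OF/\frakq_{i})^{\times} \otimes \F_{p}$ is a direct summand of $Y$ isomorphic to
$\F_{p}[\Delta_{\ell}]$. Hence $Y^{\beta}$ has dimension at least $r$. The image of
$\OF^{\times}$ in $Y$ has dimension at most $r/2$, so it does not contain $Y^{\beta}$.

(2) Put $e=\ell M$ and $E=K(\zeta_{e})$, so that $\Gal(E/K)=\Delta_{e}$. Suppose that $K$ is
$C_{e}$-Leopoldt. Given $u \in (\OF/M)^{\times}$, choose a prime element $v \in \OF$ with
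$v \equiv u/\bar{u} \bmod M$. Its absolute norm is positive and congruent to $1$ modulo $M$.
So $v\OF$ splits completely in $E$, say $v\OF=\Nm_{E/F}\Frakq$. By Lemma \ref{annihilate},
the ideal $\Frakq^{e(1-\sigma_{-1})\vartheta}$ has a generator $w$.

We have $(1-\sigma_{-1})\vartheta=\sum (2t-e)\sigma_{t}^{-1}$. By the distribution relation
for the first Bernoulli polynomial, its image in $\Z[\Delta_{\ell}]$ is
\[ M\prod_{i=1}^{r}(1-\sigma_{q_{i}}^{-1})\sum_{t=1}^{\ell-1}(2t-\ell)\sigma_{t}^{-1}=M\beta. \]
Thus $v^{eM\beta}$ is a unit times $\Nm_{E/F}(w)$. Each prime of $F$ above $q_{i}$ has
ramification index $q_{i}-1$ in $E$, and this is divisible by $p$. So $\Nm_{E/F}(w)$ is
trivial in $Y$. As $\sigma_{-1}\beta=-\beta$, the class of $u^{2eM\beta}$ in $Y$ lies in the
image of $\OF^{\times}$. Since $u$ was arbitrary and $p \nmid 2eM$, this contradicts step (1).
\end{proof}

Our last result uses the following statement:
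\begin{itemize}
\item[(Z)] there is a constant $B<1$ such that no Dedekind zeta function has a zero with
real part greater than $B$.
\end{itemize}
This follows from the generalized Riemann hypothesis. The main theorem of the preprint
\cite{liu} gives it unconditionally with $B=7/8$. That paper builds on the quasi-Riemann
hypothesis announced by OpenAI, and credits Cureton and Thorner with the earlier value
$B=31/32$. We keep (Z) as an explicit hypothesis because this work is so recent.

\begin{theorem}\label{cm}
Assume (Z), and let $G$ be a finite abelian group of exponent greater than $2$. Then only
finitely many totally real or CM fields are $G$-Leopoldt. In particular, only finitely many
of them are Hilbert-Speiser of type $G$.
\end{theorem}

\begin{remark}
Under the generalized Riemann hypothesis, Ferri and Greither \cite[\S 4]{fg} obtain this for
$G=C_{\ell}$ with $\ell \equiv 3 \bmod 4$ prime, for fields disjoint from $\Q(\zeta_{\ell})$.
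They use the theorem of Amoroso and Dvornicich \cite{adv} on exponents of class groups. Our
proof adapts the method of \cite{adv} to the annihilator $e\vartheta$.
\end{remark}

\begin{proof}
(1) Let $K$ be such a field, and let $n$ and $D$ be the degree and the absolute discriminant
of the CM-field $E=K(\zeta_{e})$. It suffices to bound $D$, so we assume that $D$ is large.
Implied constants depend only on $e$ and $B$. Recall that $n \ll \log D$.

Put $B'=(1+B)/2$. By (Z) and \cite[Proposition 5.7]{iwko}, we have
$\zeta_{E}'/\zeta_{E}(s) \ll \log D+n\log(|s|+2)$ on the line $\mathrm{Re}\,s=B'$. Mellin
inversion gives
\[ \sum_{\fraka} \Lambda_{E}(\fraka)\exp(-\Nm\fraka/X)=X+O(X^{B'}\log D), \]
where $\Lambda_{E}$ is the von Mangoldt function of $E$. Ideals whose norm is composite or
exceeds $X^{2}$ contribute $O(n\sqrt{X})$. Those whose norm is a prime dividing a given
integer $M$ contribute at most $n\log M$. Taking $X$ to be a large fixed power of $\log D$,
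we find primes $\Frakq_{1},\Frakq_{2}$ of $E$ whose norms $q_{1},q_{2}$ are distinct primes
not dividing $D$, with $\log q_{i} \ll \log\log D$.

(2) By Lemma \ref{annihilate}, $\Frakq_{i}^{e\vartheta}$ has a generator $w_{i}$. Let $j$ be
complex conjugation and put $z_{i}=w_{i}^{1-j}$. All conjugates of $z_{i}$ have absolute value
$1$, so its absolute logarithmic height satisfies
\[ n\,h(z_{i}) \leq \log \Nm(w_{i}) \ll \log\log D. \]
The nonzero coefficients of $(1-j)\vartheta$ are the numbers $2t-e$ if $K$ is totally real,
and the numbers $\pm t$ if $K$ is CM, with $t$ as in Lemma \ref{annihilate}. They are pairwise
distinct, and there is at least one because $e>2$. Automorphisms of $E$ act freely on the
unramified primes of degree one. Hence $\Frakq_{i}$ is the only prime at which $z_{i}$ takes a
certain nonzero valuation, and $z_{i}$ is a unit away from $q_{i}$.

It follows that $z_{1}$ and $z_{2}$ are multiplicatively independent. It also follows that
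$\Frakq_{1}$ is the only prime of $E$ above $\Frakq_{1} \cap \Q(z_{1})$. As $\Frakq_{1}$ is
unramified of degree one, $E=\Q(z_{1})$.

(3) By the theorem of Amoroso and David \cite{ad}, there are absolute constants $c,\kappa>0$
such that any two multiplicatively independent elements of a field of degree $n$ have heights
whose product is at least $c/(n(\log 3n)^{\kappa})$. Applying this to $z_{1},z_{2}$ gives
$n \ll (\log\log D)^{3}$. Mahler's inequality \cite{mahler} for the discriminant of the minimal
polynomial of $z_{1}$ now yields
\[ \log D \leq n\log n+2n(n-1)h(z_{1}) \ll (\log\log D)^{4}. \]
So $D$ is bounded.
\end{proof}

\end{document}
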